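\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathbf{d}_1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\title[Continuous solutions of master equations]{Continuous solutions of mean field games master equations: uniqueness without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
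\begin{abstract}
We prove that a mean field games master equation with smooth data and no common noise has at most one weak solution which is merely continuous in the measure argument. No monotonicity, potential structure or smallness is assumed, and the individual noise may be present or absent. The solution exists if and only if equilibria with the same initial condition always have the same value. With individual noise, it is smooth as soon as it is H\"older continuous in the measure with an exponent larger than $1/3$, and this exponent is sharp. We also show that a Brownian common noise can destroy the uniqueness of continuous solutions.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a necessary and sufficient condition for a mean field games (MFG) master equation without common noise to be well posed among continuous functions. Its starting point is the work of Bertucci \cite{Be2}, who asked whether a value function which is not smooth can still be recognized as the only weak solution of its master equation, and showed that it can in the monotone regime. For smooth data, we show that monotonicity is not needed without common noise, and that it cannot simply be dropped with common noise.

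\subsection*{General introduction}
MFG describe Nash equilibria among a continuum of small players \cite{LL,HMC,CD}. When the noises of the players are independent, an equilibrium solves a forward-backward system, which may have several solutions. The master equation, due to P.-L. Lions, is a transport equation on the space of probability measures whose characteristics are these equilibria \cite{CDLL}. Its unknown $U(t,x,m)$ is the value of a player at $x$ facing the distribution $m$.

If all equilibria starting from $(t,m)$ have the same value, for every $(t,m)$, then this value is continuous by compactness, and in general one cannot expect it to be Lipschitz continuous. Continuity is therefore the natural regularity in which to ask for uniqueness. The difficulty is that the equation has no comparison principle, and that its transport field depends on $U$ and is only continuous.

\subsection*{Weak solutions of the master equation}
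The uniqueness results we know of are of two kinds. The first kind uses a structure. Monotone solutions \cite{Be1,Be2} rely on the Lasry--Lions condition. They were adapted to games without individual noise in \cite{CS} and to $L^2$-monotone games in \cite{Me}; see \cite{MZ,LLMW} for other notions in monotone regimes. Potential games are treated in \cite{CeD}, and order preserving games have minimal solutions \cite{MZ2}. The second kind uses regularity. Without any structure, Bertucci, Lasry and Lions \cite{BLL} proved that there is a unique Lipschitz solution until its Lipschitz norm blows up, and they point out the lack of a general notion of weak solution.

When there are several equilibria, one can study the set of all their values \cite{Av,IZ,AM}. These works leave open whether a continuous function can be selected from this set when it is not a singleton.

\subsection*{The role of common noise}
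Common noise is often regarded as a source of uniqueness, and it does restore uniqueness in several models \cite{De,DF,BCCD}. Both the monotone theory \cite{Be2} and the Lipschitz theory \cite{BLL} remain valid when it is added. We shall see that general continuous solutions behave differently.

\subsection*{Main results of the paper}
Our weak solutions are defined by the inequality of \cite{Be2}, imposed on a larger class of test functions. Theorem \ref{main} states that there is at most one weak solution, and that there is one exactly when the value of the game is unique from every initial condition. With individual noise, it covers non separable and non convex Hamiltonians and vector valued unknowns. Without individual noise, it covers uniformly convex Hamiltonians, for which the value need not even be differentiable in $x$. The data are smooth, so our results do not contain those of \cite{Be2}, where they may be H\"older continuous.

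This follows from a local statement, Theorem \ref{local}, which also applies to games with many equilibria: whatever rule is used to select equilibrium values, an equilibrium it rejects has to meet the closure of the set of its discontinuities.

Theorem \ref{third} shows that, with individual noise, H\"older regularity of order larger than $1/3$ implies smoothness. In our setting this improves the blow-up criterion of \cite{BLL}, and the exponent is optimal. Finally, Theorem \ref{noise} gives a smooth master equation which is well posed without common noise and has a continuum of continuous solutions when a Brownian common noise, of time dependent intensity, is added.

The idea behind uniqueness is easily seen in finite dimension. There, the flow of characteristics carries the graph of the terminal cost to a connected manifold. The graph of a continuous solution is closed in this manifold, and it is open by Brouwer's invariance of domain, so it is the whole manifold. For MFG, the forward-backward system defines no flow, the set of probability measures has empty interior, and invariance of domain is false in infinite dimension. We use unique continuation to show that equilibria still form a manifold, whose projection on initial conditions is Fredholm of index zero. We then work along an equilibrium, whose density is positive after the initial time. Without noise, the absence of conjugate points replaces both arguments.

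Manifolds of equilibria are classical in economics \cite{Ba,KM}. Unique continuation was brought to MFG systems by Briani and Cardaliaguet \cite{BC}, and viability methods by Averboukh \cite{Av}.

\subsection*{Structure of the paper}
Sections \ref{sec:not} and \ref{sec:model} contain the notation, the model and some lemmas. Weak solutions are introduced in Section \ref{sec:weak}, where the uniqueness results are stated. They are proved in Section \ref{sec:proof}. Section \ref{sec:reg} is devoted to regularity and Section \ref{sec:noise} to common noise. Open questions are listed in Section \ref{sec:conc}.

\section{Notation}\label{sec:not}
\begin{itemize}
\item The torus is $\T^d=\R^d/(2\pi\mathbb Z)^d$. Functions are identified with densities with respect to its uniform probability $\lambda$. Dualities are written $\langle\cdot,\cdot\rangle$.
\item The set $\PP$ of probability measures on $\T^d$ carries the Monge--Kantorovich distance $\dd_1$. The total variation norm is $\|\cdot\|_{TV}$, and $X_\#m$ is an image measure.
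\item We fix an integer $s>d/2+2$. The Sobolev space $H^s(\T^d)$ is an algebra which acts on $H^{-s}$, and $x\mapsto\delta_x\in H^{-s}$ is $C^2$. Thus $\|m-m'\|_{H^{-s}}\le C\dd_1(m,m')$ and $\PP$ is compact in $H^{-s}$. The subspace of elements of $H^r$ with mean zero is $\dot H^r$.
\item A function of $m$ and of other variables is called smooth if it is jointly $C^\infty$, with $m$ varying in $H^{-s}$. Its derivative $\frac{\delta U}{\delta m}$ then belongs to $H^s\subset C^2$. Smooth functions of a convolution of $m$ with a smooth kernel are examples.
\item The superdifferential of a semiconcave function is $D^+u$. If $u$ is $C^1$, possibly vector valued, $D^+u=\{Du\}$. Recall that if uniformly semiconcave functions $u_j$ converge uniformly to $u$ and $x_j\to x$, then the cluster points of any sequence $p_j\in D^+u_j(x_j)$ lie in $D^+u(x)$.
\item We write $U(t,m)$ for the function $U(t,\cdot,m)$.
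\end{itemize}

\section{Main model and preliminaries}\label{sec:model}
\subsection{Mean field games and master equations}
Let $\sigma\ge0$. We are given smooth maps $H(t,x,u,p,m)\in\R^n$, $B(t,x,u,p,m)\in\R^d$ and $G(x,m)\in\R^n$. The MFG system starting from $(t_0,\mu)\in[0,T]\times\PP$ is
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\sigma\Delta u+H(t,x,u,Du,m)=0,\\
\partial_tm-\sigma\Delta m+\dive\big(B(t,x,u,Du,m)m\big)=0,\\
m(t_0)=\mu,\qquad u(T)=G(\cdot,m(T)).
\end{cases}
\end{equation}
Usual games correspond to $n=1$ and $B=-D_pH$. The master equation is
\begin{equation}\label{me}
\begin{aligned}
&-\partial_tU-\sigma\Delta U+H(t,x,U,DU,m)\\
&\qquad-\int_{\T^d}\big(\sigma\Delta_y+B^U(t,y,m)\cdot D_y\big)\frac{\delta U}{\delta m}(t,x,m,y)\,m(dy)=0,
\end{aligned}
\end{equation}
with $U(T)=G$, where $B^U(t,y,m)=B(t,y,U(t,y,m),DU(t,y,m),m)$. We always assume one of the following, with bounds uniform in $(t,m)\in[0,T]\times\PP$.

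\begin{hyp}\label{h1}
We have $\sigma>0$. Either $|H|\le C(1+|u|+|p|)$, or $n=1$, $H$ does not depend on $u$ and $|D_xH|\le C(1+|p|)$.
\end{hyp}
\begin{hyp}\label{h2}
We have $\sigma=0$, $n=1$ and $B=-D_pH$. The Hamiltonian does not depend on $u$, $C^{-1}Id\le D^2_{pp}H\le C\,Id$ and $|D_xH|\le C(1+|p|)$.
\end{hyp}

Under Hypothesis \ref{h1}, an \emph{equilibrium} is a distributional solution of \eqref{mfg} in $C([t_0,T];C^1\times\PP)$. Under Hypothesis \ref{h2}, set $L(t,x,v,m)=\sup_p\{-p\cdot v-H\}$. An equilibrium is then a pair $(u,m)$ such that $m(t_0)=\mu$,
\begin{equation}\label{control}
u(t,x)=\min_{\gamma(t)=x}\int_t^TL(r,\gamma,\dot\gamma,m(r))\,dr+G(\gamma(T),m(T)),
\end{equation}
and $m$ is the flow of marginals of a probability measure on optimal trajectories defined on $[t_0,T]$. In both cases the restriction of an equilibrium to $[t,T]$ is an equilibrium. We set
\[
\V(t,\mu)=\{u(t):(u,m)\text{ is an equilibrium starting from }(t,\mu)\}.
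\]

\subsection{Preliminary results}
The first two lemmas collect standard facts. The first one is classical calculus of variations \cite[Chapter 6]{CaS}, its last assertion being Jacobi's necessary condition.

\begin{Lemma}\label{cv}
Assume Hypothesis \ref{h2} and let $(u,m)$ be an equilibrium on $[t_0,T]$. Denote by $\gamma_y^m$ the first component of the solution of
\[
\dot\gamma=-D_pH(r,\gamma,P,m(r)),\qquad\dot P=D_xH(r,\gamma,P,m(r))
\]
with $\gamma(T)=y$ and $P(T)=DG(y,m(T))$.
\begin{enumerate}
\item Every optimal trajectory is of this form, and $P(r)\in D^+u(r,\gamma(r))$ along it.
\item The function $u(t)$ is differentiable at $x$ if and only if there is only one optimal trajectory from $(t,x)$.
\item If $\gamma^m_y$ is optimal on $[t_0,T]$ and $t>t_0$, then it is the only optimal trajectory from $(t,\gamma^m_y(t))$, and the matrix $\partial_y\gamma_y^m(t)$ is invertible.
\end{enumerate}
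\end{Lemma}

\begin{Lemma}\label{basic}
Under either hypothesis, the following holds.
\begin{enumerate}
\item There is an equilibrium from every initial condition. If $\sigma=0$, the functions $u(t)$ are uniformly Lipschitz continuous and semiconcave.
\item If $(t_j,\mu_j)\to(t,\mu)$, any sequence of equilibria from $(t_j,\mu_j)$ has a subsequence converging to an equilibrium from $(t,\mu)$. After rescaling time to $[0,1]$, the convergence is uniform in $C^0\times\PP$, and in $C^k\times\PP$ for all $k$ if $\sigma>0$.
\item There is $\delta>0$ such that equilibria are unique for initial times $t>T-\delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a continuous flow $m$. If $\sigma>0$, the backward equation has a unique solution, bounded in $C^1$ independently of $m$. This follows from Duhamel's formula in the first case of Hypothesis \ref{h1}, and from the maximum principle for $Du$ in the second. Parabolic smoothing then bounds all space derivatives of $u$ and $\partial_tu$. If $\sigma=0$, the function \eqref{control} is uniformly Lipschitz continuous and semiconcave. In both cases the drift is bounded, so the resulting flows of measures are equicontinuous. The first two claims follow as usual from the theorems of Schauder or Kakutani, and of Ascoli; see \cite{CP}.

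Consider two equilibria from $(t,\mu)$ with $T-t<\delta\le1$. If $\sigma>0$, let $a=\sup\|u-u'\|_{H^{s+1}}$ and $b=\sup\|m-m'\|_{H^{-s}}$. Duhamel's formula gives
\[
a\le Cb+C\sqrt\delta(a+b),\qquad b\le C\sqrt\delta(a+b).
\]
If $\sigma=0$, let $a$ and $b$ be the suprema of $|P-P'|$ and $|\gamma-\gamma'|$ over pairs of optimal trajectories, one for each equilibrium, with the same position at time $t$. Then $\dd_1(m,m')\le b$ and the same inequalities hold. Thus $a=b=0$ for small $\delta$.
\end{proof}

The next lemma is our topological tool. Note that $S$ is only continuous.

\begin{Lemma}\label{top}
Let $\pi$ be a $C^1$ map between Banach manifolds such that $D\pi(z_0)$ is Fredholm of index zero. Let $S$ be a continuous map, defined near $\pi(z_0)$, with $\pi\circ S=Id$ and $S(\pi(z_0))=z_0$. Then $S(\pi(z))=z$ for all $z$ near $z_0$.
\end{Lemma}
\begin{proof}
By the inverse function theorem, as in \cite{Sm}, there are charts centered at $z_0$ and $\pi(z_0)$ in which $\pi(w,a)=(w,g(w,a))$. Here $w$ lies in a Banach space, and $a$ and $g$ lie in the same $\R^k$ since the index is zero. We may assume $k\ge1$. Then $S(w,b)=(w,A(w,b))$ with $g(w,A(w,b))=b$. For small $w$, the map $A(w,\cdot)$ is thus continuous and injective on a fixed closed ball $D$ centered at $0$.

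Since $A(0,0)=0$, there is $\rho>0$ such that $|A(w,\cdot)|>\rho$ on $\partial D$ and $|A(w,0)|<\rho$ for all small $w$. The set $A(w,D)\cap\{|a|<\rho\}$ is non-empty and closed in $\{|a|<\rho\}$. It is open by invariance of domain, so it is this whole ball. Hence every $z$ near $z_0$ is of the form $S(y)$, and then $y=\pi(z)$.
\end{proof}

We end with a form of the backward uniqueness theorem of Lions and Malgrange \cite{LM}; compare \cite{BC}. The numbers $a_j$ below have no sign.

\begin{Lemma}\label{uc}
Let $a_j\in\R$ and $y_j\in H^1(0,1)$ with $y_j(0)=0$, for $j\in\mathbb N$. Assume that $Y=\sum_j(1+|a_j|)y_j^2$ is integrable and that $\sum_j|y_j'-a_jy_j|^2\le CY$ almost everywhere. Then $y_j=0$ for all $j$.
\end{Lemma}
\begin{proof}
Let $\kappa\ge1$, $\delta\le1$ and $\phi(r)=\kappa(\delta-r)^2/2$. For $y\in H^1_0(0,\delta)$ and $a\in\R$, put $w=e^\phi y$ and $q=a+\phi'$. As $q'=\kappa$,
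\[
\int_0^\delta e^{2\phi}|y'-ay|^2=\int_0^\delta|w'-qw|^2\ge\int_0^\delta(q^2+\kappa)w^2.
\]
Moreover $1+|a|\le1+|q|+\kappa\delta\le(\delta+2\kappa^{-1/2})(q^2+\kappa)$. We apply this to $\chi y_j$, where $\chi$ is smooth, $\chi=1$ on $[0,\delta/2]$ and $\chi(\delta)=0$. Summing over $j$ gives
\[
\int_0^\delta e^{2\phi}\chi^2Y\le2(\delta+2\kappa^{-1/2})\int_0^\delta e^{2\phi}(C\chi^2+\chi'^2)Y.
\]
If $8C\delta\le1$ and $\kappa$ is large, the first term on the right is absorbed, and $\int_0^{\delta/2}e^{2\phi}Y\le C'e^{2\phi(\delta/2)}$ with $C'$ independent of $\kappa$. Letting $\kappa\to\infty$ yields $Y=0$ on $(0,\delta/2)$. We conclude by iteration.
\end{proof}

\section{Weak solutions}\label{sec:weak}
\subsection{Definition and characteristics}
Fix $t_0\in[0,T)$. If $\sigma>0$, let $\mathcal B=C([t_0,T]\times\PP;C^1(\T^d;\R^n))$. If $\sigma=0$, let $\mathcal B$ be the set of continuous functions of $(t,x,m)$ which are uniformly semiconcave in $x$.

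A \emph{test function} $\Phi(t,m,u)$ is a polynomial in finitely many of the quantities
\begin{equation}\label{obs}
t,\qquad\langle e,m\rangle,\qquad\langle e,u^i\rangle,\qquad\langle u^i,m\rangle,
\end{equation}
where $e$ runs through the real Fourier basis. Let $\Omega(m,u)$ be the set of probability measures $\omega(dx,dp)$ with first marginal $m$ which are carried by $\{p\in D^+u(x)\}$. It is a singleton when $u$ is $C^1$. For $\omega\in\Omega(m,u)$, the derivatives of \eqref{obs} along \eqref{mfg} are formally
\begin{align*}
\LL_\omega t&=1,&\LL_\omega\langle e,u^i\rangle&=-\sigma\langle\Delta e,u^i\rangle+\langle e,H^i(t,\cdot,u,Du,m)\rangle,\\
\LL_\omega\langle e,m\rangle&=\int(\sigma\Delta e+B\cdot De)\,d\omega,&\LL_\omega\langle u^i,m\rangle&=\int(H^i+B\cdot p^i)\,d\omega,
\end{align*}
where $H$ and $B$ are evaluated at $(t,x,u(x),p,m)$ under the integrals. We extend $\LL_\omega$ to test functions by the chain rule.

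\begin{Def}\label{def}
A function $U\in\mathcal B$ is a weak solution of \eqref{me} on $[t_0,T]$ if $U(T)=G$ and the following holds for every test function $\Phi$. Whenever $(t,m)\mapsto\Phi(t,m,U(t,m))$ attains its minimum over $[t_0,T]\times\PP$ at a point with $t<T$, there is $\omega\in\Omega(m,U(t,m))$ such that
\[
\LL_\omega\Phi(t,m,U(t,m))\ge0.
\]
\end{Def}

\begin{Rem}
For $\Phi=\langle u-\phi,m-\nu\rangle-\vartheta(t)$, this is, after reversing time, the inequality which defines monotone solutions in \cite{Be2}. As there, no derivative of $U$ in $t$ or $m$ appears. Our uniqueness proof only uses polynomials of degree two in \eqref{obs}.
\end{Rem}

\begin{Prop}\label{char}
A function $U\in\mathcal B$ is a weak solution if and only if, from every $(t,\mu)\in[t_0,T]\times\PP$, there starts an equilibrium such that $u(r)=U(r,m(r))$ for all $r\in[t,T]$.
\end{Prop}
\begin{proof}
Along such an equilibrium, the right derivative of $\Phi(r,m(r),u(r))$ at $r=t$ is $\LL_\omega\Phi$. When $\sigma=0$, $\omega$ is the law of $(\gamma(t),P(t))$, and we use that $\frac d{dr}u(r,\gamma(r))=-L=H+B\cdot P$ on optimal trajectories. At a minimum this derivative is non-negative, which proves one implication.

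For the converse we use proximal aiming \cite[Chapter 4]{CLSW}. Let $K=[t_0,T]\times\PP$, and write $\Omega(k)=\Omega(m,U(t,m))$ for $k=(t,m)\in K$. The set of pairs $(k,\omega)$ with $\omega\in\Omega(k)$ is compact. Enumerate the quantities \eqref{obs}, evaluated at $u=U(t,m)$, as $\phi_0=t,\phi_1,\dots$ Each $\LL_\omega\phi_j$ is continuous in $(k,\omega)$; when $\sigma=0$ this uses the almost everywhere convergence of gradients of semiconcave functions. Choose $c_0=1$ and weights $c_j>0$ so small that the series defining the $\ell^2$ norms of
\[
\iota(k)=(c_j\phi_j(k))_j,\qquad V(k,\omega)=(c_j\LL_\omega\phi_j(k))_j
\]
converge uniformly. Then $\iota$ is a homeomorphism onto a compact subset of $\ell^2$, and $|V|\le M$ for some $M$.

Let $z\in\ell^2$ be such that all minimizers of $|\iota(k)-z|$ have a time smaller than $T$. Apply Definition \ref{def} to $\sum_{j\le N}(c_j\phi_j-z_j)^2$ and let $N\to\infty$ along a subsequence. We obtain a minimizer $k$ of $|\iota(k)-z|$ and $\omega\in\Omega(k)$ with
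\[
\langle\iota(k)-z,V(k,\omega)\rangle\ge0.
\]
Start from $z^0=\iota(t,\mu)$, choose $(k^i,\omega^i)$ in this way for $z^i$, and set $z^{i+1}=z^i+hV(k^i,\omega^i)$. Then
\[
\operatorname{dist}(z^{i+1},\iota(K))^2\le|z^{i+1}-\iota(k^i)|^2\le\operatorname{dist}(z^i,\iota(K))^2+h^2M^2.
\]
The distance thus stays below $M\sqrt{Th}$, and the scheme can be continued as long as $t+ih<T-M\sqrt{Th}$.

Let $h\to0$. Along a subsequence, the polygons converge to a Lipschitz curve $\iota(r,m(r))$ on $[t,T]$, and the measures $dr\,\omega^{\lfloor(r-t)/h\rfloor}$ converge weakly to $dr\,\omega_r$, with $\omega_r\in\Omega(r,m(r))$ for almost every $r$. In the limit, $\frac d{dr}\phi_j=\LL_{\omega_r}\phi_j$ for all $j$. Set $u(r)=U(r,m(r))$. If $\sigma>0$, these identities say that $(u,m)$ is an equilibrium.

If $\sigma=0$, they show that $u$ is Lipschitz continuous and solves the Hamilton--Jacobi equation almost everywhere. It is a viscosity subsolution because $H$ is convex. Where $u$ is touched from below, semiconcavity makes $Du$, hence $\partial_tu$, essentially continuous, and the equation holds. So $u$ is the viscosity solution \eqref{control}. Next, $m$ solves the continuity equation whose drift is the conditional mean of $B$ given $x$ under $\omega_r$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, $m$ is the flow of marginals of a measure on integral curves of this drift. By Jensen's inequality and the identity for $\langle u,m\rangle$, the mean cost of these curves is at most
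\[
\int_t^T\!\!\int L(r,x,B,m(r))\,d\omega_r\,dr+\langle u(T),m(T)\rangle=\langle u(t),\mu\rangle.
\]
Therefore almost all of them are optimal.
\end{proof}

\subsection{Existence and uniqueness}
A \emph{continuous selection} on $O\subset[0,T]\times\PP$ is a continuous map $U:O\to C(\T^d;\R^n)$ such that $U(t,m)\in\V(t,m)$. No consistency in time is required. We can now state our main result.

\begin{Theorem}\label{main}
Under Hypothesis \ref{h1} or \ref{h2}, the master equation \eqref{me} has at most one weak solution on $[t_0,T]$. Moreover the following are equivalent.
\begin{enumerate}
\item There is a weak solution on $[t_0,T]$.
\item There is a continuous selection on $[t_0,T]\times\PP$.
\item The set $\V(t,\mu)$ is a singleton for all $(t,\mu)\in[t_0,T]\times\PP$.
\end{enumerate}
In this case the solution is given by $\V=\{U\}$. If in addition $\sigma>0$, the equilibrium from each such $(t,\mu)$ is itself unique.
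\end{Theorem}

Because of (2), uniqueness holds for any other notion of continuous solution which produces equilibria. The theorem is a consequence of the following local result.

\begin{Theorem}\label{local}
Assume Hypothesis \ref{h1} or \ref{h2}. Let $U$ be a continuous selection on a relatively open set $O\subset[0,T]\times\PP$. Let $(\bar u,\bar m)$ be an equilibrium on $[t_0,T]$ such that $(t,\bar m(t))\in O$ for all $t\in(t_0,T)$. Then $\bar u(t)=U(t,\bar m(t))$ for all $t\in(t_0,T)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
A weak solution is a continuous selection by Proposition \ref{char}. Let $U$ be a continuous selection. For any equilibrium from $(t,\mu)$ with $t_0\le t<T$, Theorem \ref{local} gives $u(r)=U(r,m(r))$ on $(t,T)$. By continuity $u(t)=U(t,\mu)$. This proves (3) and uniqueness.

If (3) holds and $\V=\{U\}$, then $U\in\mathcal B$ by Lemma \ref{basic}. Restrictions of equilibria are equilibria, so $u(r)=U(r,m(r))$ along each of them, and $U$ is a weak solution. The last claim is Lemma \ref{lin}(1) below.
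\end{proof}

\section{Continuous selections of equilibria}\label{sec:proof}
We prove Theorem \ref{local}. The set
\[
I=\{t\in(t_0,T):\bar u(t)=U(t,\bar m(t))\}
\]
is closed in $(t_0,T)$, and it is not empty by Lemma \ref{basic}(3). It remains to show that it is open.

\subsection{The case with individual noise}\label{sec:visc}
Let $\E^j=H^{s+j}(\T^d;\R^n)\times\dot H^{-s-1+j}(\T^d)$. In terms of $z=(u,m-\lambda)$, the equations in \eqref{mfg} read
\[
z'=Az+N(t,z),\qquad A=\operatorname{diag}(-\sigma\Delta,\sigma\Delta),\qquad N=(H,-\dive(Bm)).
\]
The map $N:\R\times\E^1\to\E^0$ is smooth. The operator $A$ is diagonal in a Fourier orthonormal basis of $\E^0$, and the norm of $\E^j$ is equivalent to $\|(1+|A|)^{j/2}\cdot\|_{\E^0}$. We rescale $[t,T]$ to $[0,1]$ and introduce the Hilbert spaces
\[
W=L^2(0,1;\E^2)\cap H^1(0,1;\E^0),\qquad\mathbb Y=L^2(0,1;\E^0)\times\dot H^{-s}\times H^{s+1}.
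\]
Recall that $W\subset C([0,1];\E^1)$. For $t<T$, $\mu\in\lambda+\dot H^{-s}$ and $z\in W$, set
\[
F(t,\mu,z)=\begin{pmatrix}z'-(T-t)\big[Az+N(t+r(T-t),z)\big]\\ m(0)-\mu\\ u(1)-G(\cdot,m(1))\end{pmatrix}\in\mathbb Y,
\]
where $r\in[0,1]$ is the new time. This map is smooth.

For $t\ge0$ and $\mu\in\PP$, the zeros of $F$ are exactly the equilibria. Indeed, an equilibrium belongs to $C([0,1];\E^1)$, hence to $W$ by maximal regularity for the heat equation. Conversely, for a zero of $F$, the flow $m$ stays in $\PP$ by uniqueness in $H^{-s}$ for the linear Fokker--Planck equation. Maximal regularity also shows that convergence of equilibria in the sense of Lemma \ref{basic}(2), with $t<T$, implies convergence in $W$.

\begin{Lemma}\label{lin}
Let $z$ be an equilibrium from $(t,\mu)$, $t<T$, and $M=D_zF(t,\mu,z)$.
\begin{enumerate}
\item No other equilibrium from $(t,\mu)$ has the same initial value of $u$.
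\item The operator $M$ is Fredholm of index zero, and $(v,\rho)\mapsto v(0)$ is injective on $\ker M$.
\item The range of $M$ and the vectors $(0,e,0)$, where $e$ is a trigonometric polynomial with mean zero, span $\mathbb Y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We absorb the factor $T-t$ in $A$ and $N$. The difference $w$ of two equilibria as in (1) satisfies $w(0)=0$ and $\|w'-Aw\|_{\E^0}\le C\|w\|_{\E^1}$. It vanishes by Lemma \ref{uc}. The same argument proves the injectivity in (2).

For $w=(v,\rho)$ we have
\[
Mw=\big(w'-Aw-N'w,\ \rho(0),\ v(1)-G'\rho(1)\big),
\]
where $N'(r):\E^1\to\E^0$ is uniformly bounded and $G':\dot H^{-s}\to H^{s+1}$ is bounded. Without the term $N'w$ this is an isomorphism: one solves for $\rho$ forward in time, then for $v$ backward. That term is compact, since $W$ embeds compactly in $L^2(0,1;\E^1)$. This proves (2).

The span in (3) is closed, as it contains the range of $M$. A vector orthogonal to it has the form $(\zeta,0,g)$, with
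\begin{equation}\label{adj}
\int_0^1(\zeta,w'-Aw-N'w)_{\E^0}\,dr+(g,v(1)-G'\rho(1))_{H^{s+1}}=0\qquad\text{for all }w\in W.
\end{equation}
Let $f=N'^*\zeta$, so that $\|f\|_{\E^{-1}}\le C\|\zeta\|_{\E^0}$. Let $e_j$ be the basis vectors, with $Ae_j=a_je_j$. Taking $w=\phi(r)e_j$ with $\phi(1)=0$ and $\phi(0)$ arbitrary, we find that the coordinates of $\zeta$ satisfy
\[
\zeta_j'+a_j\zeta_j=-f_j,\qquad\zeta_j(0)=0.
\]
Lemma \ref{uc}, applied to $(1+|a_j|)^{-1/2}\zeta_j$ and $-a_j$, gives $\zeta=0$. Then $g=0$ by \eqref{adj}.
\end{proof}

\begin{proof}[Proof that $I$ is open when $\sigma>0$]
Let $\mathcal D$ be the affine space of continuous functions on $\T^d$ with mean one, with the uniform norm. Consider
\[
\mathcal M=\{(t,\mu,z)\in(0,T)\times\mathcal D\times W:F(t,\mu,z)=0\},\qquad\pi(t,\mu,z)=(t,\mu).
\]
At a point of $\mathcal M$ which is an equilibrium, $DF$ has a bounded right inverse by Lemma \ref{lin}. So $\mathcal M$ is a smooth Banach manifold near it. The kernel of $D\pi$ is $\{(0,0)\}\times\ker M$. Its range is the kernel of the map induced by $D_{(t,\mu)}F$ with values in $\mathbb Y/\operatorname{Ran}M$, and this map is onto. Hence $D\pi$ is Fredholm of index zero.

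For $(t,\mu)\in O$ with $t<T$, Lemma \ref{lin}(1) shows that exactly one equilibrium $z(t,\mu)$ from $(t,\mu)$ has the initial value $U(t,\mu)$. By compactness and the continuity of $U$, it depends continuously on $(t,\mu)$ in $W$.

Since $\sigma>0$ and the drift is smooth in space, $\bar m(t)$ is a continuous and strictly positive density for $t>t_0$, and it is continuous in $t$ with values in $\mathcal D$. Let $\bar z_t$ be the restriction of $(\bar u,\bar m)$ to $[t,T]$. Then $c(t)=(t,\bar m(t),\bar z_t)$ is a continuous curve in $\mathcal M$.

Fix $\bar t\in I$. By positivity, a full neighborhood of $(\bar t,\bar m(\bar t))$ in $\R\times\mathcal D$ is contained in $O$. On it, $S(t,\mu)=(t,\mu,z(t,\mu))$ is a continuous right inverse of $\pi$, and $S(\bar t,\bar m(\bar t))=c(\bar t)$. Lemma \ref{top} gives $S(t,\bar m(t))=c(t)$ for $t$ near $\bar t$. These times belong to $I$.
\end{proof}

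\subsection{The deterministic case}
We now assume Hypothesis \ref{h2}. The measures $\bar m(t)$ may be singular, so we perturb the positions of the players instead of their density.

\begin{proof}[Proof that $I$ is open when $\sigma=0$]
\emph{Step 1: the Fredholm map.} Let $\nu=\bar m(T)$, let $K$ be its support, and set $\bar X_r(y)=\gamma_y^{\bar m}(r)$ for $y\in K$. By Lemma \ref{cv}, $\bar m(r)=(\bar X_r)_\#\nu$. All these trajectories are optimal on $[t_0,T]$, since optimality is a closed condition. Let $\mathcal C=C(K;\R^d)$ and consider, for $(X-Id,P)\in\mathcal C^2$, the ordinary differential equation
\begin{equation}\label{vlasov}
\dot X=-D_pH(r,X,P,X_\#\nu),\qquad\dot P=D_xH(r,X,P,X_\#\nu).
\end{equation}
Its right side is $C^1$. For small $\xi\in\mathcal C$, solve it backward from $X_T=Id+\xi$ and $P_T=DG(X_T,(X_T)_\#\nu)$, and set
\[
\pi(t,\xi)=(t,X_t-\bar X_t)\in\R\times\mathcal C.
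\]
This map is $C^1$ and $\pi(t,0)=(t,0)$. In the linearized equations and terminal condition, the terms coming from the variation of $X_\#\nu$ are compact operators, by Ascoli's theorem. By variation of constants, $D_\xi X_t$ at $\xi=0$ is therefore a compact perturbation of the multiplication by $\partial_y\gamma^{\bar m}_y(t)$. By Lemma \ref{cv}(3), $D\pi(t,0)$ is Fredholm of index zero for $t>t_0$.

\emph{Step 2: the selected equilibria.} Fix $\bar t\in I$. For $(t,e)\in\R\times\mathcal C$ near $(\bar t,0)$, let $\mu_{t,e}=(\bar X_t+e)_\#\nu$. Choose an equilibrium $(u_{t,e},m_{t,e})$ from $(t,\mu_{t,e})$ with initial value $U(t,\mu_{t,e})$.

Call $(t,e)$ regular if $U(t,\mu_{t,e})$ is differentiable at $\bar X_t(y)+e(y)$ for every $y\in K$. Its gradient $Q_{t,e}(y)$ at this point is then continuous in $y$. By Lemma \ref{cv}, the optimal trajectories from these points are unique, have initial momenta $Q_{t,e}$, and carry $m_{t,e}$. Thus they form the solution of \eqref{vlasov} equal to $(\bar X_t+e,Q_{t,e})$ at time $t$.

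Since $\bar t\in I$, Lemma \ref{cv} shows that $(\bar t,0)$ is regular. By uniqueness for \eqref{vlasov}, $m_{\bar t,0}=\bar m$, whichever equilibrium was chosen. Compactness and the continuity of $U$ then give $m_{t,e}\to\bar m$ as $(t,e)\to(\bar t,0)$.

\emph{Step 3: all nearby $(t,e)$ are regular.} Otherwise there are $(t_j,e_j)\to(\bar t,0)$, $y_j\to y$ in $K$, and two distinct optimal trajectories for $m_j=m_{t_j,e_j}$ starting from $(t_j,\bar X_{t_j}(y_j)+e_j(y_j))$. Their end points $y_j'$ and $y_j''$ are distinct. Both trajectories converge to the only optimal trajectory for $\bar m$ from $(\bar t,\bar X_{\bar t}(y))$, so $y_j',y_j''\to y$. But the maps $y'\mapsto\gamma^{m_j}_{y'}(t_j)$ converge in $C^1$ to $y'\mapsto\gamma^{\bar m}_{y'}(\bar t)$, whose differential at $y$ is invertible. They are thus injective on a fixed neighborhood of $y$ for large $j$, a contradiction.

\emph{Step 4: conclusion.} As $U$ is continuous and uniformly semiconcave, $Q_{t,e}(y)$ is jointly continuous in $(t,e,y)$. Since $K$ is compact, $Q_{t,e}\in\mathcal C$ is continuous in $(t,e)$. So is the terminal position $Id+\xi(t,e)$ of the corresponding solution of \eqref{vlasov}. Thus $S(t,e)=(t,\xi(t,e))$ is a continuous right inverse of $\pi$, with $S(\bar t,0)=(\bar t,0)$. Lemma \ref{top} gives $\xi(t,0)=0$ for $t$ near $\bar t$. For these times $m_{t,0}=\bar m$ on $[t,T]$, hence $u_{t,0}=\bar u$ by \eqref{control}, and $t\in I$.
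\end{proof}

\section{Regularity of weak solutions}\label{sec:reg}
\subsection{The exponent one third}
\begin{Theorem}\label{third}
Assume Hypothesis \ref{h1}. Let $U$ be a weak solution on $[t_0,T]$, and let $\bar t\in[t_0,T)$ and $\bar\mu\in\PP$. Assume that
\begin{equation}\label{little}
\|U(\bar t,\mu)-U(\bar t,\mu')\|_\infty=o\big(\|\mu-\mu'\|_{TV}^{1/3}\big)
\end{equation}
as $\mu,\mu'\to\bar\mu$ in total variation. Then, near $(\bar t,\bar\mu)$, $U$ is the restriction of a smooth map with values in $H^{s+1}$, and it solves \eqref{me} classically.
\end{Theorem}
\begin{proof}
Let $\bar z$ be the unique equilibrium from $(\bar t,\bar\mu)$, and $M=D_zF(\bar t,\bar\mu,\bar z)$. Suppose first that $M$ is invertible. The implicit function theorem gives a smooth branch of zeros of $F$, which by compactness contains the equilibria from all nearby initial conditions. So $U$ is smooth. Differentiating $u(r)=U(r,m(r))$ at the initial time gives \eqref{me} at measures with a smooth density, hence at all nearby measures by continuity.

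It remains to exclude that $k=\dim\ker M\ge1$. We omit $\bar t$ from the notation. The Lyapunov--Schmidt reduction gives smooth maps $Z(\mu,a)\in W$ and $\Psi(\mu,a)\in\R^k$, defined for $\mu$ near $\bar\mu$ in $\lambda+\dot H^{-s}$ and small $a\in\ker M$, with the following properties. The zeros of $F(\mu,\cdot)$ near $\bar z$ are the $Z(\mu,a)$ such that $\Psi(\mu,a)=0$, and at $(\bar\mu,0)$
\[
Z=\bar z,\qquad D_aZ=Id,\qquad\Psi=0,\qquad D_a\Psi=0.
\]
By Lemma \ref{lin}(3), $\Lambda=D_\mu\Psi(\bar\mu,0)$ is bijective on some $k$-dimensional space $E$ of trigonometric polynomials with mean zero. By Lemma \ref{lin}(2) and Theorem \ref{main}, two zeros of $\Psi$ near $(\bar\mu,0)$ with $\mu,\mu'\in\PP$ satisfy
\begin{equation}\label{aa}
|a-a'|\le C\|U(\mu)-U(\mu')\|_\infty+C\|\mu-\mu'\|_{TV}=o\big(\|\mu-\mu'\|_{TV}^{1/3}\big).
\end{equation}

Choose $\nu\in\lambda+E$ with $\nu\ge\lambda/2$ and $\Lambda(\nu-\bar\mu)\ne0$. For small $h>0$, let $\mu_h=(1-h)\bar\mu+h\nu$, so that $\mu_h\ge h\lambda/2$. The equilibrium from $\mu_h$ is $Z(\mu_h,a_h)$, with $a_h\to0$. From
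\[
0=\Psi(\mu_h,a_h)=h\Lambda(\nu-\bar\mu)+O(h^2+|a_h|^2)
\]
we get $h\le C|a_h|^2$, and in particular $a_h\neq0$. From \eqref{aa} we get $|a_h|^3=o(h)$.

We now change $a_h$ into $-a_h$. The quadratic terms in $a$ are unchanged, so
\[
\Psi(\mu_h,-a_h)=-2D_a\Psi(\mu_h,0)a_h+O(|a_h|^3)=O(h|a_h|+|a_h|^3)=O(|a_h|^3).
\]
By the inverse function theorem there is $e_h\in E$ with $|e_h|\le C|a_h|^3$ and $\Psi(\mu_h+e_h,-a_h)=0$. Since $e_h=o(h)$, the measure $\mu_h+e_h$ belongs to $\PP$. Then \eqref{aa} yields $2|a_h|=o(|e_h|^{1/3})=o(|a_h|)$, which is absurd.
\end{proof}

\begin{Cor}
Assume Hypothesis \ref{h1} and let $t_0\in(0,T)$ and $\alpha>1/3$. Let $U$ be a weak solution on $[t,T]$ for every $t>t_0$, which is $\alpha$-H\"older continuous in $m$ for $\dd_1$, uniformly in $x$ and $t>t_0$. Then $U$ extends to a classical solution on $(t_0-\eps,T)$ for some $\eps>0$.
\end{Cor}
\begin{proof}
Two equilibria from $(t_0,\mu)$ satisfy $\|u(t)-u'(t)\|_\infty\le C\dd_1(m(t),m'(t))^\alpha$ for $t>t_0$, so $u(t_0)=u'(t_0)$. Hence $U$ extends to a weak solution on $[t_0,T]$ with the same H\"older bound. By the previous proof, $M$ is invertible at all equilibria starting in $[t_0,T)$. By the implicit function theorem and compactness, equilibria remain unique and depend smoothly on the initial condition for slightly earlier times.
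\end{proof}

\subsection{Sharpness}\label{sec:ex}
Our examples reduce to equations of Burgers type, as do those of \cite{DF,GM}. Take $\sigma>0$, $d=1$, $T=2$, $H=0$, and let $B$ and $G$ be independent of $x$ and $p$. Define $R\ge0$ and, if $R>0$, $X\in\T=\T^1$ by
\[
\langle e^{ix},m\rangle=e^{-\sigma t}Re^{iX}.
\]
Smooth functions of $(R,X)$ vanishing for small $R$ are smooth functions of $(t,m)$. Along an equilibrium, $u$ is constant in $(t,x)$, $R$ is constant, and $\dot X=B$.

We identify $\T$ with $[-\pi,\pi]$ and fix the following smooth functions.
\begin{itemize}
\item Cutoffs $\kappa_0,\dots,\kappa_3\in C_c^\infty((0,\infty);[0,1])$ such that $\kappa_j=1$ on the support of $\kappa_{j+1}$ and $\kappa_3(1)=1$.
\item A cutoff $\chi\in C^\infty_c((-2,2))$ equal to $1$ on $[-1,1]$, and $\psi:\T\to\R$ with $\psi(a)=a$ on $[-2,2]$.
\item An odd function $f:\R\to\R$ with $f'(a)>0$ for $a\ne0$ and $f(a)=a$ for $|a|\ge1$. We put $k(a)=a-f(a)$.
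\item A function $\varrho:[0,2]\to[0,1]$ with $\varrho(1)=1$, $\varrho(2)=0$ and $\varrho<1$ on $(1,2]$.
\end{itemize}
With $n=2$, set
\begin{equation}\label{data}
G=\kappa_0(R)\big(\psi(X),\psi(X)^2\big),\qquad B_0=-\varrho'(t)\kappa_1(R)\chi(X)k(u^1).
\end{equation}
For $a\in\T$, the formulas
\begin{equation}\label{curves}
X_t=a-\varrho(t)\kappa_1(R)k(a),\qquad u=\kappa_0(R)\big(\psi(a),\psi(a)^2\big)
\end{equation}
define an equilibrium for $B=B_0$. Indeed, when $\kappa_1(R)\ne0$, we have $\chi(X_t)=1$ if $|a|\le1$, $u^1=a$ if $|a|\le2$, and $\chi(X_t)=k(a)=0$ if $|a|\ge2$. The map $a\mapsto X_t$ is a convex combination of $Id$ and $f$. It is a homeomorphism of $\T$, and a diffeomorphism if $\varrho(t)<1$. Hence \eqref{curves} defines a continuous function $u=Y(t,R,X_t)$, which is the weak solution.

\begin{Prop}
There are data satisfying Hypothesis \ref{h1} whose weak solution exists on $[0,2]$, is $1/3$-H\"older continuous in $m$ uniformly in time, is smooth for $t\ne1$, and is not Lipschitz continuous in $m$ at $t=1$.
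\end{Prop}
\begin{proof}
Take $f(a)=a^3$ near $0$ and $\varrho(t)=1-(t-1)^2$. The inverse of $(1-c)Id+cf$ is $1/3$-H\"older continuous, jointly in its argument and in $c\in[0,1]$. Moreover $Y^1(1,1,X)=X^{1/3}$ near $X=0$.
\end{proof}

Thus $o$ cannot be replaced by $O$ in \eqref{little}, and the weak solution can live strictly longer than the Lipschitz one.

\section{Master equations with common noise}\label{sec:noise}
If all players are also pushed by a common noise $\sqrt{2\beta(t)}\,dW^0_t$, the left side of \eqref{me} contains the additional term
\begin{equation}\label{cn}
-\beta(t)\,\Delta_h\big[U(t,x+h,(Id+h)_\#m)\big]_{h=0}.
\end{equation}
Expanding it gives the second order terms of \cite{CDLL,Be2}.

\begin{Theorem}\label{noise}
Let $\sigma>0$, $d=1$, $n=2$, $T=2$ and $H=0$. There are smooth data $B$ and $G$, and a smooth $\beta$ which is positive on $[0,1)$ and zero on $[1,2]$, with the following properties.
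\begin{enumerate}
\item Without common noise, \eqref{me} has exactly one weak solution on $[0,2]$.
\item With the term \eqref{cn}, there is a continuum of continuous functions $U$ on $[0,2]\times\T\times\PP$ with $U(2)=G$ which, for $t\ne1$, are smooth and solve the equation classically.
\end{enumerate}
\end{Theorem}

We keep the setting of Section \ref{sec:ex}, now with $f(a)=\sign(a)e^{-1/|a|}$ near $0$ and $\varrho=1$ on $[0,1]$. For $U=Y(t,R,X)$, the master equation with common noise becomes
\begin{equation}\label{red}
\partial_tY+B\,\partial_XY+\beta\,\partial^2_{XX}Y=0.
\end{equation}
When $\kappa_1(R)=1$, formula \eqref{curves} gives $Y(1,R,\cdot)=g:=(\varphi,\varphi^2)$, where $\varphi=\psi\circ f^{-1}$. This function $\varphi$ is increasing on $[-2,2]$ and equals $\sign(X)/\log(1/|X|)$ near $0$.

We shall solve a family of linear equations from $g$, and show that the parameter of the family can be read from the value of the solution. Since $g$ has a logarithmic modulus of continuity, reading it only costs powers of $\ell=\ell_\tau:=\log(1/\sqrt\tau)$.

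\begin{Lemma}\label{family}
There are $\tau_0,\theta_0>0$, a smooth function $b$ on $(0,\tau_0)\times\T\times\R^2$, and distinct functions $Y_\theta(\tau,X)$, $|\theta|\le\theta_0$, such that the following holds.
\begin{enumerate}
\item The map $(\theta,\tau,X)\mapsto Y_\theta$ is continuous for $\tau\ge0$ and smooth for $\tau>0$, and
\[
\partial_\tau Y_\theta=\partial^2_{XX}Y_\theta+\tau^{-1/2}b(\tau,X,Y_\theta)\,\partial_XY_\theta,\qquad Y_\theta(0)=g.
\]
\item We have $b(\tau,X,Y_0(\tau,X))=0$, and $b(\tau,X,y)=0$ whenever $y^2=(y^1)^2$, where $y=(y^1,y^2)$.
\item Every derivative of $b$ in $(\log\tau,X,y)$ is bounded by a constant times a power of $\ell_\tau$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{Step 1: rescaling.} Let $Y_0$ be the heat flow of $g$. For a function $c\in C_c^\infty((-1,1))$ to be chosen, we shall solve
\begin{equation}\label{linY}
\partial_\tau Y_\theta=\partial^2_{XX}Y_\theta+\theta\tau^{-1/2}c(X/\sqrt\tau)\,\partial_XY_\theta,\qquad Y_\theta(0)=g.
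\end{equation}
Set
\[
\mathcal N_\tau(y)=\big(\ell y^1,\tfrac12\ell^3(y^2-\ell^{-2})\big),\qquad Z_\theta(\tau,\xi)=\mathcal N_\tau\big(Y_\theta(\tau,\sqrt\tau\xi)\big).
\]
For $\xi\ne0$, $\mathcal N_\tau(g(\sqrt\tau\xi))\to(\sign\xi,\log|\xi|)$ as $\tau\to0$. These functions are bounded by $C(1+|\log|\xi||)^3$. This follows from the formula for $\varphi$ if $|\log|\xi||\le\ell/2$, and from the boundedness of $g$ otherwise.

Hence $Z_0(\tau,\cdot)$ converges in $C^1_{loc}$ to $v=(v_1,v_2)$, the heat flow on $\R$ at time $1$ of $(\sign,\log|\cdot|)$. We set $Z_0(0,\cdot)=v$. The function $v_1$ is odd, with $v_1'>0$ and $|v_1|<1$. The function $v_2$ is even. Since $\frac12\log\tau+v_2(X/\sqrt\tau)$ solves the heat equation, $v_2''(0)=1/2$.

\emph{Step 2: the linear equations.} Let $p_\tau(r,\cdot)$ be the heat kernel on $\R$ at time $r$, periodized with period $2\pi/\sqrt\tau$, and not periodized if $\tau=0$. Duhamel's formula for \eqref{linY} reads $Z_\theta=Z_0+\theta\K(\partial_\xi Z_\theta)$, where for $i=1,2$
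\[
(\K q)^i(\tau,\xi)=\int_0^1\!\!\int_{-1}^1\Big(\frac{\ell_\tau}{\ell_{r\tau}}\Big)^{2i-1}p_\tau(1-r,\xi-\sqrt r\eta)\,c(\eta)\,q^i(r\tau,\eta)\,\frac{d\eta\,dr}{\sqrt r}.
\]
The ratio $\ell_\tau/\ell_{r\tau}$ is at most $1$, and we extend it by its limit $1$ at $\tau=0$.

Fix a small $\tau_1$ and let $q$ be continuous on $[0,\tau_1]\times[-1,1]$. After integration in $\eta$, the integrand and its $\xi$-derivative are bounded by $C\|q\|_\infty r^{-1/2}(1-r)^{-1/2}$. For this we use the supremum norms of $p_\tau$ and $\partial_\xi p_\tau$ if $r\le1/2$, and their $L^1$ norms over a period if $r\ge1/2$. So $\K q$ and $\partial_\xi\K q$ are continuous on $[0,\tau_1]\times\R$ and bounded by $C\|q\|_\infty$. For small $\theta$ we can thus define
\[
Z_\theta=Z_0+\theta\K\sum_{j\ge0}(\theta\,\partial_\xi\K)^j\partial_\xi Z_0.
\]
It is analytic in $\theta$. Together with its first derivatives in $(\xi,\theta)$, it is continuous up to $\tau=0$, and $|Z_\theta-Z_0|\le C|\theta|$ everywhere. The corresponding $Y_\theta$ solves \eqref{linY}, is smooth for $\tau>0$, and satisfies $|Y_\theta-Y_0|\le C|\theta|/\ell$.

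\emph{Step 3: reading $\theta$.} At $\tau=\theta=0$, the Jacobian of $(\xi,\theta)\mapsto Z_\theta$ is
\[
J(\xi)=\int\Gamma(\xi,\eta)\,c(\eta)\big[v_1'(\xi)v_2'(\eta)-v_2'(\xi)v_1'(\eta)\big]d\eta,
\]
where $\Gamma(\xi,\eta)=\int_0^1r^{-1/2}p_0(1-r,\xi-\sqrt r\eta)\,dr$ is continuous and positive. Take $c=c_0(\cdot/\eps)$, with $c_0\in C_c^\infty((-1,1))$ odd and $\int\eta c_0(\eta)\,d\eta=1$. As $\eps\to0$, uniformly in $|\xi|\le3$,
\[
\eps^{-2}J(\eps\xi)\to\tfrac12\Gamma(0,0)v_1'(0)\int c_0(\eta)(\eta-\xi)\,d\eta=\tfrac12\Gamma(0,0)v_1'(0)>0.
\]
Fix $\eps<1/3$ such that $J>0$ on $[-3\eps,3\eps]$. Since $v$ is injective, compactness shows that for $\tau_0$ and $\theta_0$ small enough, and all $\tau\le\tau_0$, the map $(\xi,\theta)\mapsto Z_\theta(\tau,\xi)$ is injective on
\[
Q=[-3\eps,3\eps]\times[-2\theta_0,2\theta_0],
\]
with a Jacobian bounded from below. Decreasing $\tau_0$ and $\theta_0$, we also have, for $|\theta|\le2\theta_0$,
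\begin{equation}\label{sep}
|Z^1_\theta|<v_1(2\eps)\ \text{ if }|\xi|\le\eps,\qquad|Z^1_\theta|>v_1(2\eps)\ \text{ if }3\eps\le|\xi|\le\tau^{-1/2}.
\end{equation}
For the second inequality, note that $\varphi$ is increasing on $[-2,2]$. Up to an error $O(\ell e^{-1/(4\tau)})$, $Z_0^1(\tau,\cdot)$ is therefore increasing on $|\xi|\le\tau^{-1/2}$, and its values at $\pm3\eps$ tend to $\pm v_1(3\eps)$.

\emph{Step 4: the drift.} Let $\zeta\in C^\infty_c((-2\theta_0,2\theta_0))$ satisfy $\zeta(\theta)=\theta$ for $|\theta|\le\theta_0$. Define
\[
\tilde b(\tau,Z_\theta(\tau,\xi))=\zeta(\theta)c(\xi)\quad\text{for }(\xi,\theta)\in Q,
\]
and $\tilde b(\tau,\cdot)=0$ outside the image of $Q$. This function is smooth for $\tau>0$. Set $b(\tau,X,y)=\chi(2X)\tilde b(\tau,\mathcal N_\tau(y))$ for $X\in[-\pi,\pi]$. By \eqref{sep},
\[
b(\tau,X,Y_\theta(\tau,X))=\theta c(X/\sqrt\tau)\qquad\text{for all }X\in\T,\ |\theta|\le\theta_0.
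\]
This proves (1) and the first part of (2). If $y^2=(y^1)^2$, then $Z=\mathcal N_\tau(y)$ satisfies $Z^2=\frac\ell2((Z^1)^2-1)$. On the support of $\tilde b$, the component $Z^2$ is bounded and $|Z^1|\le v_1(2\eps)<1$. So this support avoids such points if $\tau_0$ is small, which completes (2).

In the variables $(\log\tau,\xi)$, equation \eqref{linY} is the heat equation with the fixed drift $\xi/2+\theta c(\xi)$. Interior parabolic estimates and analyticity in $\theta$ bound all derivatives of $Y_\theta$ in $(\log\tau,\xi,\theta)$ for $|\xi|\le1$. Those of $Z_\theta$ are thus $O(\ell^3)$. Since the Jacobian is bounded from below, the chain rule gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{noise}]
For $t<1$, let
\[
\tau(t)=\frac{\tau_0}2e^{-t/(1-t)},\qquad\beta=-\tau'=\frac{\tau}{(1-t)^2},\qquad B=\kappa_2(R)\,\beta\,\tau^{-1/2}\,b(\tau,X,u).
\]
For $t\ge1$, let $\beta=0$ and $B=B_0$. The terminal cost is given by \eqref{data}. By Lemma \ref{family}(3), each derivative of $B$ is $O(\sqrt\tau(1-t)^{-N})$ as $t\uparrow1$, for some $N$, and so tends to zero. Since $B_0$ also vanishes to infinite order at $t=1$, the data are smooth.

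On $[1,2]$, define $Y$ by \eqref{curves}. Without common noise, extend it by $Y(t)=Y(1)$ for $t<1$. By Lemma \ref{family}(2), $B$ vanishes on its graph for $t<1$, so the curves \eqref{curves} are still equilibria. Claim (1) follows from Proposition \ref{char} and Theorem \ref{main}.

With common noise, let $\hat Y(\tau,R,\cdot)$ be the heat flow of $Y(1,R,\cdot)$. It is smooth for $\tau>0$, including in $R$, as one sees by using $a$ as the integration variable. For $\theta\in[0,\theta_0]$ and $t<1$, set
\[
Y(t,R,X)=\hat Y(\tau(t),R,X)+Y_{\theta\kappa_3(R)}(\tau(t),X)-Y_0(\tau(t),X).
\]
If $\kappa_2(R)=0$, then $B=0$ and $Y=\hat Y$ solves \eqref{red}. Otherwise $\hat Y=Y_0$ and $Y=Y_{\theta\kappa_3(R)}$. In that case either $\kappa_2(R)=1$, or $\kappa_3(R)=0$ and $b$ vanishes along $Y$. Again \eqref{red} holds, by Lemma \ref{family}. These functions are continuous at $t=1$, and they are distinct at $R=1$.
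\end{proof}

\begin{Rem}
Each of these solutions is the value along an equilibrium adapted to $W^0$. Indeed, $dX_t=B\,dt+\sqrt{2\beta}\,dW^0_t$, with $u=Y(t,R,X_t)$, has bounded coefficients which are locally Lipschitz for $t<1$. Its solution has a limit at $t=1$ and is continued by \eqref{curves}, and $Y(t,R,X_t)$ is a martingale with terminal value $G$.
\end{Rem}

\begin{Rem}
The example can be written as a scalar game on $\R^3$. Take the terminal cost $x_2G^1+x_3G^2$ and the Hamiltonian
\[
\tfrac K2|p|^2-p_1\chi(p_1)B(t,(p_2,p_3),m),
\]
where $B$ and $G$ are evaluated at the law of $x_1$ modulo $2\pi$. It is uniformly convex for large $K$, and the optimal drift of $x_1$ is $B$ when $DU=(0,Y)$.
\end{Rem}

\section{Conclusion and future perspectives}\label{sec:conc}
For smooth data and no common noise, the master equation is well posed among continuous functions exactly when the game has a value. Monotonicity is then a sufficient condition for existence, and plays no role in uniqueness. With common noise, continuity alone does not identify the solution.

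Several questions remain open. The intensity of the noise in Theorem \ref{noise} depends on time, and we have not settled the case of a constant $\beta>0$. We use test functions which are quadratic in $u$, and we do not know whether functions which are affine in $u$ would suffice. This matters for the convergence problem, since affine ones are natural for limits of $N$-player games. Finally, our proofs need the data to be differentiable in the measure, and we do not know whether Theorem \ref{main} holds for Lipschitz data.

\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\bibitem{Av} Y. Averboukh, Viability analysis of the first-order mean field games, arXiv:1805.00112.
\bibitem{AM} Y. Averboukh, S. Mayorga, Mean field game value multifunction: dynamic programming principle, arXiv:2611.34268.
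\bibitem{Ba} Y. Balasko, The graph of the Walras correspondence, \emph{Econometrica} 43 (1975).
\bibitem{BCCD} E. Bayraktar, A. Cecchin, A. Cohen, F. Delarue, Finite state mean field games with Wright--Fisher common noise, \emph{J. Math. Pures Appl.} 147 (2021).
\bibitem{Be1} C. Bertucci, Monotone solutions for mean field games master equations: finite state space and optimal stopping, \emph{J. \'Ec. polytech. Math.} 8 (2021).
\bibitem{Be2} C. Bertucci, Monotone solutions for mean field games master equations: continuous state space and common noise, arXiv:2107.09531.
\bibitem{BLL} C. Bertucci, J.-M. Lasry, P.-L. Lions, On Lipschitz solutions of mean field games master equations, arXiv:2302.05218.
\bibitem{BC} A. Briani, P. Cardaliaguet, Stable solutions in potential mean field game systems, arXiv:1612.01877.
\bibitem{CaS} P. Cannarsa, C. Sinestrari, \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}, Birkh\"auser, 2004.
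\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, P.-L. Lions, \emph{The Master Equation and the Convergence Problem in Mean Field Games}, Princeton University Press, 2019.
\bibitem{CP} P. Cardaliaguet, A. Porretta, An introduction to mean field game theory, in \emph{Mean Field Games}, Lecture Notes in Math. 2281, Springer, 2020.
\bibitem{CS} P. Cardaliaguet, P. Souganidis, Weak solutions of the master equation for mean field games with no idiosyncratic noise, arXiv:2109.14911.
\bibitem{CD} R. Carmona, F. Delarue, \emph{Probabilistic Theory of Mean Field Games with Applications I--II}, Springer, 2018.
\bibitem{CeD} A. Cecchin, F. Delarue, Weak solutions to the master equation of potential mean field games, arXiv:2204.04315.
\bibitem{CLSW} F. Clarke, Y. Ledyaev, R. Stern, P. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.
\bibitem{De} F. Delarue, Restoring uniqueness to mean-field games by randomizing the equilibria, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 7 (2019).
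\bibitem{DF} F. Delarue, R. Foguen Tchuendom, Selection of equilibria in a linear quadratic mean-field game, \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{GM} P. J. Graber, A. R. M\'esz\'aros, On some mean field games and master equations through the lens of conservation laws, arXiv:2208.10360.
\bibitem{HMC} M. Huang, R. Malham\'e, P. Caines, Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle, \emph{Commun. Inf. Syst.} 6 (2006).
\bibitem{IZ} M. Iseri, J. Zhang, Set values for mean field games, \emph{Trans. Amer. Math. Soc.} 377 (2024).
\bibitem{KM} E. Kohlberg, J.-F. Mertens, On the strategic stability of equilibria, \emph{Econometrica} 54 (1986).
\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LLMW} M. Li, X. Liu, C. Mou, Z. Wu, Master equations for mean field game of controls: a unification of weak solution notions, arXiv:2609.16524.
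\bibitem{LM} J.-L. Lions, B. Malgrange, Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques, \emph{Math. Scand.} 8 (1960).
\bibitem{Me} C. Meynard, Monotone solutions to mean field games master equation in the $L^2$-monotone setting, arXiv:2505.10045.
\bibitem{MZ} C. Mou, J. Zhang, Wellposedness of second order master equations for mean field games with nonsmooth data, arXiv:1903.09907.
\bibitem{MZ2} C. Mou, J. Zhang, Minimal solutions of master equations for extended mean field games, arXiv:2303.00230.
\bibitem{Sm} S. Smale, An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} 87 (1965).
\end{thebibliography}
\end{document}
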